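# Near-group tensor categories over infinite locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín-Salvador classified the W\*-tensor categories $\mathrm{Hilb}\,G\oplus\mathrm{Hilb}\cdot\tau$ in which $G$ is abelian and $\tau$ does not occur in $\tau\otimes\tau$. For infinite $G$ we drop the first hypothesis and replace the second by a weak form of rigidity that it implies. We obtain a complete list: the Tambara–Yamagami categories, one category for each countably infinite field, and exactly six categories with $G$ nonabelian. Automatic continuity holds for all of them.

## 1. Results

Groups $G$ are locally compact and second countable, and Hilbert spaces are separable. W\*-tensor categories and continuous tensor categories are as in [MS].

Put $\mathcal C_0=\mathrm{Hilb}\,G=\mathrm{Rep}\,C_0(G)$, with convolution product $X*Y$, and put $\mathcal C_1=\mathrm{Hilb}\cdot\tau$. We write $|X|$ for the Hilbert space underlying an object, with $|H\tau|=H$. We write $g$ for the simple object supported at $g\in G$.

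**Definition.** A *near-group category over $G$* is a W\*-tensor category $\mathcal C=\mathcal C_0\oplus\mathcal C_1$ with the following properties.

1. For $X,Y\in\mathcal C_0$ there are natural unitaries $X\otimes Y\cong X*Y$ and $X\otimes\tau\cong|X|\tau\cong\tau\otimes X$. No compatibility with the associator $a$ is required.
2. In the decomposition $P:=\tau\otimes\tau=Q\oplus K\tau$ with $Q\in\mathcal C_0$, we have $Q\ne0$.

Let $e\in\mathrm{End}(P)$ be the projection onto $Q$. We call $\mathcal C$ *quasi-rigid* if
$$(1\otimes e)\,a_{\tau,\tau,\tau}\,(e\otimes1)\neq0 .$$

This is the continuous version of the nonvanishing of a zigzag composite, and it holds in every near-group fusion category. It is automatic when $K=0$, since then $e=1$.

### Previous results

The best classification I know for infinite $G$ is the following extension of the theorem of Tambara and Yamagami [TY].

**Theorem** (Marín-Salvador [MS]). *Suppose that $G$ is abelian and $K=0$. Then $\mathcal C\simeq\mathcal{TY}(G,\chi,\xi)$, where $\chi$ is a continuous symmetric bicharacter identifying $G$ with $\hat G$, and $\xi=\pm1$. The pair $(\chi,\xi)$ is unique up to $\mathrm{Aut}(G)$. The same classification holds for continuous tensor categories.*

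Later work applies these categories to conformal nets [MS2] and studies pointed continuous categories [BK, J+].

For finite $G$ and $K\ne0$, Izumi [Iz] classified the unitary categories with $\dim\tau$ rational, building on [Si, EGO]. They come from finite fields and extraspecial 2-groups. For irrational $\dim\tau$, infinite families were constructed recently without requiring unitarity [RW, GSY], and no complete list is known. I know of no earlier classification allowing both $G$ infinite and $K\neq0$.

### New results

Let $B=\bigoplus_{\mathbb N}\mathbb Z/2$. Let $\mathsf E_+=\{\pm1\}\times B\times\hat B$ have the product
$$(s,b,c)(s',b',c')=(ss'c(b'),\,b+b',\,cc').$$
Let $\mathsf E_-$ be the central product of $\mathsf E_+$ with the quaternion group $Q_8$.

**Theorem A.** *Up to W\*-tensor equivalence, the quasi-rigid near-group categories over infinite groups $G$ are exactly the following.*

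* **(I)** *The categories $\mathcal{TY}(G,\chi,\xi)$. Here $K=0$.*
* **(II)** *The categories $\mathrm{Rep}(\hat k\rtimes k^\times)$, where $k$ is a countably infinite discrete field. Here $G=\widehat{k^\times}$ and $\dim K=\infty$.*
* **(III)** *Three categories over $\mathsf E_+$ and three over $\mathsf E_-$. Here $\dim K=\infty$.*

*In every case $Q\cong L^2(G)$. Categories of different types are inequivalent. A complete invariant is the isomorphism class of $(G,\chi,\xi)$ in (I), and that of the field $k$ in (II). The six categories in (III) are pairwise inequivalent.*

Define a *continuous near-group category* as [MS] defines a continuous Tambara–Yamagami category, but with tensor correspondence $C_0(G^2)\oplus C_0(G)\oplus C_0(G)\oplus P$. Here $P=Q\oplus K\tau$ is any representation of $C_0(G)\oplus\mathbb C$ with $Q\neq0$.

**Theorem B** (automatic continuity). *For infinite $G$, forgetting the topology is a bijection from quasi-rigid continuous near-group categories, up to continuous tensor equivalence, to the list in Theorem A.*

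The next statement assumes neither quasi-rigidity nor commutativity.

**Theorem C.** *Let $\mathcal C$ be a near-group category over an infinite group $G$. Suppose that either*

* (a) *$\dim\mathrm{Hom}(\tau\otimes\tau,\tau)<\infty$, or*
* (b) *$Q\cong L^2(G)$ and the centre of $G$ is noncompact.*

*Then $G$ is abelian, $K=0$, and $\mathcal C\simeq\mathcal{TY}(G,\chi,\xi)$.*

For example, over $\mathbb R^n$ ($n\geq1$) or $\mathbb Q_p$, the fusion rule $\tau\otimes\tau=L^2(G)\oplus m\tau$ is impossible for every $1\le m\le\infty$. Type (II) shows that (a) is sharp. Type (III) shows that "noncompact centre" cannot be weakened to "noncompact" in (b).

### Credit and cited facts

The first normalizations follow [TY, MS]. The commutation relations and the rotation on $K$ are continuous analogues of structures in [Iz]. Recovering a field from the associator is an idea of Siehler [Si]. The obstruction argument is modelled on [ENO]. Once we have reduced to $G$ abelian and $K=0$, we quote [MS].

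Write $\lambda,\rho$ for the left and right regular representations. We use the following known facts.

* **(F1)** A measurable map $G\to U(H)$ that is multiplicative almost everywhere agrees almost everywhere with a continuous representation [Zi, Appendix B].
* **(F2)** By Mackey's imprimitivity theorem [Fo, Ch. 6], every covariant representation of $(C_0(G),G)$ is a multiple of $L^2(G)$. For a closed subgroup $N$, the commutant of $\lambda(G)\cup L^\infty(G/N)$ on $L^2(G)$ is $\rho(N)''$. The case $N=G$ is the commutation theorem.
* **(F3)** In a C\*-tensor category with simple unit, objects with conjugates are closed under finite sums, products and subobjects. They have finite-dimensional endomorphism algebras and an additive, multiplicative intrinsic dimension [LR].
* **(F4)** A doubly transitive permutation group with abelian point stabilizers is the affine group $k\rtimes k^\times$ of a field, acting on $k$ [KKP].
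* **(F5)** For an infinite field $k$, the inclusion $k^\times\to k\rtimes k^\times$ is an isomorphism on integral homology [NS, §1].

## 2. A normal form

The tensor product is normal in each variable, so it preserves countable direct sums. By transport of structure we may assume that
$$X\otimes Y=X*Y,\qquad X\otimes H\tau=(|X|\otimes H)\tau,$$
$$H\tau\otimes X=(H\otimes|X|)\tau,\qquad H\tau\otimes H'\tau=H\otimes H'\otimes P,$$
with morphisms tensored as operators.

A *gauge transformation* transports $a$ along a natural unitary automorphism of $\otimes$. It does not change the equivalence class. The unit is the object $1\in G$, and unitors need not be tracked [EGNO, §2.2 and Prop. 2.4.3]. We write $\langle W,X,Y,Z\rangle$ for the pentagon equation on these four objects.

Every object of $\mathcal C_0$ is a sum of objects $L^2(G,\nu)$ with $\nu$ finite. A natural family of unitaries $u_X$ on $|X|\otimes H$ is *given by* $U:G\to U(H)$ if it is multiplication by $U$ for each $X=L^2(G,\nu)$.

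**Lemma 1.** *If $u_{X*Y}=(u_X)_{13}(u_Y)_{23}$, then $u$ is given by a continuous unitary representation.*

*Proof.* For $X=L^2(\nu)$, the operator $u_X$ commutes with $L^\infty(\nu)$. So it is multiplication by a measurable function $u_\nu$. By naturality, the same function describes $u$ on every subobject of a multiple of $X$.

Let $\eta$ be a finite measure in the Haar class. Since $\nu*\eta\ll\eta$, we get $u_\eta(gh)=u_\nu(g)u_\eta(h)$ for $\nu\times\eta$-almost all $(g,h)$. Taking $\nu=\eta$ and using (F1), we find that $u_\eta$ agrees almost everywhere with a continuous representation $U$. For general $\nu$ it follows that $u_\nu(g)=U(gh)U(h)^{-1}=U(g)$ almost everywhere. ∎

Put $\Phi=a_{\tau,\tau,\tau}$. Let $\gamma:|Q|\to|Q|$ be its block from $Q\otimes\tau$ to $\tau\otimes Q$. Quasi-rigidity means that $\gamma\ne0$.

**Proposition 2.** *Suppose that $\gamma\ne0$ or $Q\cong L^2(G)$. Up to equivalence, the following hold for $X,Y,Z\in\mathcal C_0$.*

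1. *The associators $a_{X,Y,Z}$, $a_{X,Y,\tau}$ and $a_{\tau,X,Y}$ are identities.*
2. *$a_{X,\tau,Y}$ is given by a continuous symmetric bicharacter $\chi$.*
3. *$a_{X,\tau,\tau}^{-1}$, $a_{\tau,X,\tau}$ and $a_{\tau,\tau,X}^{-1}$ are given by continuous representations $L,M,R$ on $|P|$.*
4. *$Q=L^2(G)$, and on it $(L,M,R)=(\lambda,\mu,\psi\rho)$. Here $\mu(g)$ is multiplication by $\chi(g,\cdot)$, and $\psi$ is a character.*
5. *On $K$, the triple $(U_0,U_1,U_2)=(L,M,R)$ satisfies*
$$U_{i+1}(h)U_i(g)=\chi(g,h)\,U_i(g)U_{i+1}(h),\qquad i\in\mathbb Z/3. \tag{1}$$

*Proof.* **Step 1.** By naturality, $a_{X,Y,\tau}$ commutes with $C_0(G)\otimes C_0(G)$ on $|X|\otimes|Y|$. It is therefore a natural automorphism of $X*Y$, and a gauge transformation makes it the identity. Then $\langle X,Y,Z,\tau\rangle$ gives $a_{X,Y,Z}=1$.

On objects $L^2(\nu)$, the maps $a_{X,\tau,Y}$ and $a_{\tau,X,Y}$ are multiplication operators. So $\langle X,Y,\tau,Z\rangle$ and $\langle X,\tau,Y,Z\rangle$ say that $a_{X,\tau,Y}$ is multiplicative in each variable. By Lemma 1 in each variable, it is given by a separately continuous bicharacter $\chi$, and $g\mapsto\chi(g,\cdot)$ is strongly continuous on $L^2(G)$. On characters this topology is the compact-open topology, so $\chi$ is continuous.

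Lemma 1 and $\langle X,Y,\tau,\tau\rangle$ give the representation $L$. Since $L(g):g\otimes Q\to Q$ is a morphism, (F2) gives
$$Q=L^2(G)\otimes H,\qquad L|_Q=\lambda\otimes1,\qquad H\neq0 .$$

**Step 2: $\dim H=1$.** This is clear if $Q\cong L^2(G)$, so assume $\gamma\neq0$. Write $\langle\tau,\tau,\tau,\tau\rangle$ as
$$a_{\tau,P,\tau}(\Phi\otimes1)a_{P,\tau,\tau}^{-1}=(1\otimes\Phi^*)a_{\tau,\tau,P}.$$
Restrict to $Q\otimes Q$ and project to $\tau\otimes(Q\otimes\tau)$. On $|Q|\otimes|Q|$ this gives
$$S:=\mathsf M(\gamma\otimes1)\mathsf L=(\gamma^*\otimes1)\mathsf R\Sigma\neq0 .$$
Here $\Sigma$ is the flip. The unitaries $\mathsf L,\mathsf M,\mathsf R$ are the $\mathcal C_0$-parts of $a_{Q,\tau,\tau}^{-1}$, $a_{\tau,Q,\tau}$, $a_{\tau,\tau,Q}$, written with the argument $Q$ as first tensor factor.

For $b\in B(H)$, let $b_1,b_2$ denote its actions on the two copies of $H$. The operator $\mathsf L$ commutes with $b_2$. By naturality, $\mathsf R$ commutes with $b_1$, and $\mathsf M$ is a field of unitaries $m(x,y)$ on the second copy of $H$. The two expressions for $S$ give
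$$Sb_2'=\mathsf Mb_2'\mathsf M^*S,\qquad b_2S=S\,(\Sigma\mathsf R^*b_2\mathsf R\Sigma).$$
The operator in parentheses commutes with $b'_2$. Hence the commutator of $b_2$ and $\mathsf Mb_2'\mathsf M^*$ annihilates the range of $S$.

Let $b,b'$ run over a countable dense set of compact operators, and evaluate a nonzero vector of this range at a suitable point $(x,y)$. We get a nonzero vector of $H\otimes H$ killed by $1\otimes(bb''-b''b)$ for all compact $b,b''$. If $\dim H\ge2$, the off-diagonal matrix units are such commutators and have no common kernel. So $\dim H=1$.

**Step 3.** Divide $a_{\tau,X,\tau}$, acting on $|X|\otimes L^2(G)$, by the function $(h,y)\mapsto\chi(y,h)$. The quotient commutes with $1\otimes L^\infty(G)$. By $\langle g,\tau,X,\tau\rangle$ it also commutes with $1\otimes\lambda(g)$. So it equals $m_X\otimes1$ for a natural unitary $m_X$ of $|X|$.

A gauge transformation of $\tau\otimes X$ makes $m_X=1$ and preserves Step 1. Now $\langle\tau,X,Y,\tau\rangle$, restricted to $Q$, gives $a_{\tau,X,Y}=1$. This pentagon, $\langle\tau,\tau,X,Y\rangle$ and Lemma 1 then give $M$ and $R$.

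The pentagons $\langle g,\tau,h,\tau\rangle$, $\langle\tau,g,\tau,h\rangle$ and $\langle g,\tau,\tau,h\rangle$ read
$$M(h)L(g)=\chi(g,h)L(g)M(h),\qquad R(h)M(g)=\chi(g,h)M(g)R(h),$$
$$L(g)R(h)=a_{g,P,h}\,R(h)L(g).$$
Here $a_{g,P,h}$ is $1$ on $Q$ and $\chi(g,h)$ on $K$. Thus on $Q$ the operator $\rho(h)^{-1}R(h)$ commutes with $L^\infty(G)$ and $\lambda(G)$, so it is a scalar $\psi(h)$. The second relation on $Q$ now gives $\chi(h,g)=\chi(g,h)$. On $K$ we obtain (1). ∎

### Corner representations

A *dressed object* is an object $X$ with continuous unitary representations $l,r$ of $G$ on $|X|$ such that $l(g):g\otimes X\to X$ and $r(g):X\to X\otimes g$ are morphisms. We dress $\tau$ with trivial representations. A product of two dressed objects carries left, middle and right operators
$$(l(g)\otimes1)a_{g,X,Y}^{-1},\qquad(1\otimes l(g))\,a_{X,g,Y}\,(r(g)\otimes1),\qquad a_{X,Y,g}^{-1}(1\otimes r(g)).$$
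Let $\bar\mu(g)$ denote the action of $\overline{\chi(g,\cdot)}$ on an object of $\mathcal C_0$. The three operators are the following representations.

**Table 1.**

| $X$ | $Y$ | left | middle | right |
|---|---|---|---|---|
| $\mathcal C_0$ | $\mathcal C_0$ | $l\otimes1$ | $r\otimes l$ | $1\otimes r$ |
| $\mathcal C_0$ | $\mathcal C_1$ | $l\otimes1$ | $r\otimes l$ | $\bar\mu\otimes r$ |
| $\mathcal C_1$ | $\mathcal C_0$ | $l\otimes\bar\mu$ | $r\otimes l$ | $1\otimes r$ |
| $\mathcal C_1$ | $\mathcal C_1$ | $l\otimes1\otimes L$ | $r\otimes l\otimes M$ | $1\otimes r\otimes R$ |

So $X\otimes Y$ is dressed, and its middle representation acts by endomorphisms. A bracketed product of $n$ dressed objects therefore carries $n+1$ representations $V_0,\dots,V_n$, which we call its *corners*. Naturality and the pentagons with one argument $g$ show that associators intertwine all corners.

Write
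$$(\tau\tau)\tau=E\tau\oplus(K\otimes P),\qquad \tau(\tau\tau)=E'\tau\oplus(K\otimes P)',$$
where $E=E'=L^2(G)$ and the primes only record the bracketing. The corners are as follows.

**Table 2.**

| | $V_0$ | $V_1$ | $V_2$ | $V_3$ |
|---|---|---|---|---|
| $E$ | $\lambda$ | $\mu$ | $\psi\rho$ | $\bar\mu$ |
| $K\otimes P$ | $L\otimes L$ | $M\otimes1$ | $R\otimes M$ | $1\otimes R$ |
| $E'$ | $\bar\mu$ | $\lambda$ | $\mu$ | $\psi\rho$ |
| $(K\otimes P)'$ | $1\otimes L$ | $L\otimes M$ | $M\otimes1$ | $R\otimes R$ |

The associator $\Phi$ consists of a unitary
$$F:E\oplus(K\otimes K)\to E'\oplus(K\otimes K)'$$
and an automorphism $\Theta$ of $K\otimes Q$. The latter is a measurable field $\Theta(x)\in U(K)$.

Call data $(G,\chi,K,L,M,R)$ as in Proposition 2 a *frame*. Call a unitary morphism $\Phi$ *admissible* if it intertwines the corners in Table 2.

Conversely, a frame and an admissible $\Phi$ define associators satisfying every pentagon with an argument in $\mathcal C_0$. Indeed, such a pentagon is a direct integral of pentagons on simple objects. Those with at most one $\tau$ say that $\chi$ is a bicharacter. The six with two $\tau$'s are the representation properties of $L,M,R$ and the three relations in Step 3. The four with three $\tau$'s say that $\Phi$ is admissible.

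**Lemma 3.** *$\Theta$ intertwines the corners if and only if $\Theta(x)=\theta L(x)^{-1}$ for a unitary $\theta$ satisfying $\theta U_i\theta^*=U_{i-1}$ for all $i\in\mathbb Z/3$.*

*Proof.* The condition for $V_0$ is $\Theta(x)L(g)=\Theta(g^{-1}x)$. It says that $\Theta(x)L(x)$ is an essentially constant operator $\theta$. By (1), the conditions for $V_1,V_2,V_3$ then become $\theta M=L\theta$, $\theta R=M\theta$ and $\theta L=R\theta$. ∎

From here through Section 4, assume $\gamma\ne0$. Put
$$N=\{g:\chi(g,\cdot)=1\},\qquad A=G/N .$$
The group $A$ is abelian.

**Lemma 4.** *$N$ is compact, $\psi=1$, and $\chi$ identifies $A$ with $\hat A$. Moreover $\gamma=c\gamma_0$, where $0<c\le1$ and $\gamma_0$ is a partial isometry with initial and final space $L^2(A)\subset L^2(G)$.*

*Proof.* Table 2 gives
$$\gamma\lambda=\bar\mu\gamma,\qquad\gamma\mu=\lambda\gamma,\qquad\gamma\,\psi\rho=\mu\gamma .$$
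Thus $\gamma\lambda(n)=\gamma=\lambda(n)\gamma$ for $n\in N$. Coefficients of $\lambda$ vanish at infinity, so $N$ is compact. Both $\gamma$ and $\gamma^*$ are supported on $L^2(A)$. There $\lambda(g)\rho(g)=1$, so the first and third relations give $\psi=1$.

The functions $\chi(g,\cdot)$ separate the points of $A$, so they generate $L^\infty(A)$. Hence $\lambda$ and $\mu$ together act irreducibly on $L^2(A)$, and $\gamma^*\gamma$ and $\gamma\gamma^*$ are scalars there.

It follows that $\mu$ is equivalent to the regular representation of $A$. Comparing spectral measures, the image of the continuous injection $A\to\hat A$ is a conull $\sigma$-compact subgroup, hence all of $\hat A$. The open mapping theorem finishes the proof. ∎

For $t\in\mathrm{End}(P)$, let $t_i$ be its action on factors $i,i+1$ of $\tau^{\otimes n}$, with associators suppressed. Put $p=\int_NM(n)\,dn\ge e$. Then $p_i$ projects onto the $V_i(N)$-fixed part. On $\tau^{\otimes3}$, the operators $e_1p_2$ and $p_1e_2$ project onto $L^2(A)\subset E$ and $L^2(A)\subset E'$ respectively. Lemma 4 gives
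$$e_1e_2e_1=c^2e_1p_2. \tag{2}$$

**Lemma 5.** *Let $q\in B(K)\subset\mathrm{End}(P)$. If $e_1p_2q_3=0$ on $\tau^{\otimes4}$, or $e_1q_2=0$ on $\tau^{\otimes3}$, then $q=0$.*

*Proof.* On the summand $Q\otimes K\tau$ of $(\tau\tau)(\tau\tau)$, the first hypothesis reads $\int_N\rho(n)\otimes L(n)q\,dn=0$. Apply this to $f\otimes v$ with $f\in C_c(G)$, and evaluate the resulting continuous function at $1$. We get $\int_Nf(n)L(n)qv\,dn=0$ for all $f$, so $qv=0$.

The second hypothesis gives $e_2q_3=0$ on $\tau^{\otimes4}$. Then (2) gives $c^2e_1p_2q_3=e_1e_2q_3e_1=0$. ∎

## 3. The group $N$ has no fixed vectors in $K$

We will use the following observation twice.

**(HS)** If $\xi\in K\otimes K$ is an eigenvector of a representation $U\otimes U'$, its two reduced density operators are compact and commute with $U$ and $U'$ respectively. So $\xi$ lies in the tensor product of the closed spans of the finite-dimensional subrepresentations of $U$ and of $U'$.

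**Lemma 6.** *Suppose that $A$ is finite. For $\sigma\in\mathrm{Irr}\,N$, let $\kappa_\sigma$ be the multiplicity of $\sigma$ in $(K,M|_N)$. These multiplicities are finite, and there is $d>0$ with*
$$d^2=|A|+\kappa_1d,\qquad\kappa_\sigma=d\dim\sigma\quad(\sigma\ne1).$$

*Proof.* We construct the category $\mathcal D$ of $N$-bimodules in $\mathcal C$. Its objects are objects of $\mathcal C$ dressed with commuting representations $l,r$ of $N$ only. Its morphisms are the morphisms commuting with $l$ and $r$.

The three representations of $N$ in Table 1 commute. Let $X\otimes_NY$ be the fixed part of the middle one. The associators intertwine corners, so they restrict to associators for $\otimes_N$.

The unit is $I=L^2(N)$, dressed by $(\lambda,\rho)$, where $N$ has measure $1$. It is simple. Inside $L^2(N,|X|)$, the object $I\otimes_NX$ consists of the functions $n\mapsto l(n)^{-1}v$, and $X\otimes_NI$ consists of the functions $n\mapsto r(n)v$. So the maps
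$$f\mapsto\int_N l(n)f(n)\,dn,\qquad f\mapsto\int_N r(n)^{-1}f(n)\,dn$$
are unitary unitors. The two sides of the triangle identity are obtained by integrating $(1\otimes l(n))a_{X,n,Y}$ and $r(n)^{-1}\otimes1$. These differ by the middle action of $n$ on $X\otimes Y$, so they agree after projection to $X\otimes_NY$. Thus $\mathcal D$ is a C\*-tensor category.

For a finite-dimensional representation $\sigma$ of $N$, let $\sigma X$ be $\sigma\otimes X$ with left action $\sigma\otimes l$. Then $(\sigma I)\otimes_NX=\sigma(I\otimes_NX)\cong\sigma X$. So $\sigma\mapsto\sigma I$ is a unitary tensor functor. It is fully faithful, because a field of operators on $N$ that commutes with $\rho$ is constant. Hence twisting the left action by $\sigma$ multiplies dimensions by $\dim\sigma$. The same holds on the right.

The objects $L^2(gN)$ multiply according to $A$. So $Q$ is a sum of $|A|$ invertible objects of $\mathcal D$.

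Let $S:I\to\tau\otimes_N\tau$ be the inclusion $L^2(N)\subset Q$. Its zigzag is
$$(1\otimes S^*)(S\otimes1)=\zeta:=\langle\gamma1_N,1_N\rangle .$$
The vector $1_N\in L^2(A)$ is $\mu$-fixed, so $\gamma1_N$ is nonzero and $\lambda$-fixed. It is therefore a nonzero constant, and $\zeta\ne0$. Computing $(1\otimes S^*\otimes1)(S\otimes S)$ in two ways gives $\zeta S=\bar\zeta S$. Hence $(S,\zeta^{-1}S)$ solves the conjugate equations. Let $d$ be the dimension of $\tau$ in $\mathcal D$.

Finally,
$$\tau\otimes_N\bar\sigma\tau=\delta_{\sigma,1}Q\oplus Z\tau,$$
where $Z$ is a representation of $N\times N$ of dimension $\kappa_\sigma$. By (F3), $Z$ is a finite sum of irreducibles. Taking dimensions gives $d^2\dim\sigma=\delta_{\sigma,1}|A|+\kappa_\sigma d$. ∎

**Proposition 7.** *If $G$ is infinite, none of $L(N)$, $M(N)$, $R(N)$ has a nonzero fixed vector in $K$.*

*Proof.* By Lemma 3 it suffices to treat $M$.

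*Suppose that $A$ is finite.* Then $N\ne1$, so $d$ is rational by Lemma 6. The quadratic equation makes $d$ an integer dividing $|A|$. Thus $\kappa_1<d\le|A|$.

The $M(N)$-fixed space is a representation of $A$ under $M$, and it is preserved by $L$. By (1), it is equivalent to each of its twists by $\hat A$. So $|A|$ divides $\kappa_1$, and $\kappa_1=0$.

*Suppose that $A$ is infinite.* We first show that $c=1$. The operators $V_0(g)V_2(g)$ fix $L^2(A)\subset E$ pointwise. If $c<1$, then applying $F$ and projecting to $(K\otimes K)'$ gives a nonzero vector fixed by $M\otimes L$. By (HS), the set of classes of finite-dimensional irreducible subrepresentations of $(K,M)$ is nonempty. It is countable, by separability.

By (1), $\hat A$ acts on this set by twisting. The stabilizer of $\pi$ is finite, since its elements occur in $\pi\otimes\bar\pi$. So $\hat A$ is countable, hence discrete. Then $A\cong\hat A$ is both compact and discrete, a contradiction.

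Thus $c=1$, which means that $e_1p_2=p_1e_2$. On $\tau^{\otimes4}$ it follows that
$$e_1p_2p_3=p_1e_2p_3=p_1p_2e_3 .$$
Multiplying on the right by $1-e_3$ gives $e_1p_2(p-e)_3=0$. By Lemma 5, $p=e$. ∎

## 4. Classification of frames

In this section $G$ is infinite. If $N=1$, then $G$ is abelian and $K=0$ by Proposition 7. This is type (I). From now on assume $N\ne1$.

**Lemma 8.** *Conjugation by $G$ fixes every class in $\mathrm{Irr}\,N$. For each $\sigma\ne1$, the $\sigma$-isotypic part of $(K,M|_N)$ is nonzero. Under $L(N)\times M(N)\times R(N)$ it has the form*
$$K_\sigma=\alpha\otimes\sigma\otimes\beta\otimes T$$
*for a single pair of nontrivial $\alpha,\beta\in\mathrm{Irr}\,N$. The representation $M$ of $G$ on $\sigma\otimes T$ is irreducible. If $A$ is finite, then $(\dim T)^2=|A|$. If $N$ is central, the triple $(\bar\sigma,\bar\alpha,\bar\beta)$ also occurs in $K$.*

*Proof.* Take the vectors fixed by $V_1(N)$ and $V_3(N)$ on both sides of $F$. Table 2 and Proposition 7 give $FE=L^2(A)\oplus W$, where $W$ is the fixed space in $(K\otimes K)'$. Removing the $V_0(N)$-fixed vectors gives
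$$F:\ L^2(G)\ominus L^2(A)\xrightarrow{\ \cong\ }W. \tag{3}$$

Decompose the first copy of $K$ under $L(N)\times M(G)\times R(N)$, and the second under $L(G)\times M(N)\times R(N)$:
$$K=\bigoplus_{\alpha,\beta}\alpha\otimes Z_{\alpha\beta}\otimes\beta,\qquad K=\bigoplus_{\alpha,\beta}Y_{\alpha\beta}\otimes\bar\alpha\otimes\bar\beta .$$
Then $W=\bigoplus W_{\alpha\beta}$ with $W_{\alpha\beta}=Z_{\alpha\beta}\otimes Y_{\alpha\beta}$. Under (3), $\rho$ acts on $Z_{\alpha\beta}$ and $\lambda$ acts on $Y_{\alpha\beta}$.

Suppose $Z_{\alpha\beta}\ne0$. Apply Lemma 5 to the projection onto $\alpha\otimes Z_{\alpha\beta}\otimes\beta$. It shows that $FE$ is not orthogonal to $(\alpha\otimes Z_{\alpha\beta}\otimes\beta)\otimes K$. Hence $W_{\alpha\beta}\ne0$.

The operator $V_1(g)$ maps $W_{\alpha\beta}$ to $W_{g\alpha,\beta}$, and $V_3(g)$ maps it to $W_{\alpha,g\beta}$. Since $V_1(g)V_3(g)=1$ on $E$, both $\alpha$ and $\beta$ are fixed by $G$.

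The projection $q$ onto $F^{-1}W_{\alpha\beta}$ therefore commutes with $\lambda$, $\rho$ and $\mu$. On $qL^2(G)$, the algebras generated by $\lambda$ and $\rho$ are each other's commutants. So $Z_{\alpha\beta}$ and $Y_{\alpha\beta}$ are irreducible. By (F2), $q$ lies in $\rho(N)''$. It also commutes with $\rho(N)$, so it is a sum of isotypic projections of $\rho|_N$.

By (3), each $\sigma\ne1$ thus occurs in exactly one $Z_{\alpha\beta}$. By Lemma 3, $\sigma$ also occurs in $(K,L|_N)$, so it is fixed by $G$. The irreducible representation $Z_{\alpha\beta}$ is therefore $\sigma$-isotypic, and $F^{-1}W_{\alpha\beta}$ is the whole $\sigma$-isotypic part of $\rho|_N$.

If $A$ is finite, that part has dimension $|A|(\dim\sigma)^2$. By Peter–Weyl, $Y_{\alpha\beta}\cong\bar Z_{\alpha\beta}$, and so $(\dim T)^2=|A|$. If $N$ is central, then $\lambda(n)\rho(n)=1$, so $N$ acts on $Y_{\alpha\beta}$ by $\bar\sigma$. ∎

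**Lemma 9.** *We have $\chi^2=1$. If $\sigma,\sigma',\sigma''\in\mathrm{Irr}\,N$ are nontrivial and $\sigma''$ occurs in $\sigma\otimes\sigma'$ with multiplicity $j>0$, then $|A|\le j^2$.*

*Proof.* For every $\sigma\neq1$ and $g\in G$, choose a unitary $\tilde\sigma(g)$ implementing conjugation by $g$ on $\sigma$. By Schur's lemma, on $K_\sigma$ we can write
$$L(g)=\tilde\alpha(g)\otimes t_0(g),\qquad M(g)=\tilde\sigma(g)\otimes t_1(g),\qquad R(g)=\tilde\beta(g)\otimes t_2(g),$$
where the $t_i(g)$ act on $T$ and satisfy (1). Each family $t_i(G)$ is irreducible: for $i=1$ by Lemma 8, and for the others by rotating with $\theta$.

By (1), $t_{i-1}(g)t_{i+1}(g)$ commutes with $t_i(G)$, so it is a scalar. Thus $t_0(g),t_1(g),t_2(g)$ are proportional and have scalar squares. It follows that $\chi^2=1$ and that the group commutator $[t_1(g),t_1(h)]$ equals $\chi(g,h)$. Since $[g,h]\in N$, we obtain
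$$[\tilde\sigma(g),\tilde\sigma(h)]=\chi(g,h)\,\sigma([g,h]). \tag{4}$$

On $\mathrm{Hom}_N(\sigma'',\sigma\otimes\sigma')$ put $w(g)f=(\tilde\sigma(g)\otimes\tilde\sigma'(g))f\tilde\sigma''(g)^*$. By (4), $[w(g),w(h)]=\chi(g,h)$. So for $g$ in distinct cosets of $N$, the operators $w(g)$ are joint eigenvectors of $\mathrm{Ad}\,w(G)$ with distinct eigenvalues. They are therefore linearly independent in a space of dimension $j^2$. ∎

A *weight* means a character by which $N$ acts.

**Proposition 10.** *If $N\ne1$, the frame is of one of the following two types.*

* **(II)** *$G$ is compact abelian, $\chi=1$, and $\hat G=k^\times$ for a countably infinite field $k$. The space $K$ has a basis indexed by $z\in k\setminus\{0,1\}$, on which $(L,M,R)$ has weights*
$$\Big(z,\ \frac1{1-z},\ \frac{z-1}z\Big). \tag{5}$$
* **(III)** *$G$ is one of the nonisomorphic groups $\mathsf E_\pm$, and $\chi(g,h)=[g,h]\in\{\pm1\}$. On $K$ we have $L=M=R=\pi$, the unique irreducible representation with $\pi(-1)=-1$.*

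*Proof.* **Case 1: $A$ is finite.** Lemmas 6 and 8 and Proposition 7 give $d=\sqrt{|A|}=\dim T$, and hence $\dim\sigma=\dim\alpha\dim\beta$. By Lemma 3, the cyclic permutations of this equation also hold. So all three dimensions are $1$, and $N$ is abelian.

Since $N$ is infinite, it has nontrivial characters $\sigma,\sigma'$ with $\sigma\sigma'\ne1$. Lemma 9 then gives $A=1$.

Put $\Lambda=\hat G$. By Lemmas 3 and 8, $K$ has a basis with weights $(z,f(z),f^2(z))$. Here $f$ is a permutation of $\Lambda\setminus\{1\}$ with $f^3=\mathrm{id}$ and $f(1/f(z))=1/z$. So $s(z):=1/f(z)$ is an involution, and $f^2(z)=s(1/z)$.

Let $z,w,zw\ne1$. The space $K\otimes K$ contains a vector whose weights for $V_0,V_1,V_2$ are $(zw,\ f(z),\ f^2(z)f(w))$. Since $V_0$ is trivial on $E'$, its image under $F$ lies in $(K\otimes K)'$. There the weights have the form $(v,\ uf(v),\ f(u))$. Eliminating $u$ and $v$ gives
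$$s\big(s(zw)/s(z)\big)=s(w)/s(1/z). \tag{6}$$

Put $k=\Lambda\sqcup\{0\}$. Let $\Lambda$ act on $k$ by multiplication, and let $s$ exchange $0$ and $1$. Then (6) also holds for $w=1$ and $w=1/z$. For $w=0$ it is the relation $f^3=\mathrm{id}$.

As an identity of permutations of $w\in k$, equation (6) shows that $s\Lambda s\subset\Lambda\cup\Lambda s\Lambda$. So $\Lambda\cup\Lambda s\Lambda$ is a group. It is doubly transitive, and the stabilizer of $0$ is $\Lambda$. By (F4), it is the affine group of a field structure on $k$, whose zero and one we may take to be $0$ and $1$. Then $\Lambda=k^\times$ and $s(z)=1-z$. This gives (5).

**Case 2: $A$ is infinite.** By Lemma 9, a product of two nontrivial irreducibles of $N$ contains only the trivial representation. So any two nontrivial irreducibles are conjugate to each other, and there is only one. Thus $N=\{\pm1\}$. It is central, and (4) gives $\chi(g,h)=[g,h]$.

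By the proof of Lemma 9, $L,M,R$ are irreducible on $K$ and differ by characters of $A$. Write $L=\psi_0M$, where $\psi_0^2=1$. Conjugation by $\theta$ multiplies each of the three representations by $\psi_0$ and permutes them cyclically. So $\psi_0^3=1$, and $L=M=R$.

It remains to identify $G$. The group $A$ has exponent two, so $A$ and $G$ are totally disconnected. The map $q(gN)=g^2$ is a quadratic form on $A$ with polarization $\chi$. A compact open subgroup of $G$ avoiding $-1$ maps isomorphically onto a compact open subgroup $C\subset A$ with $q|_C=1$. By self-duality, $C^\perp/C$ is finite, and $A/C^\perp\cong\hat C$ is countably infinite. Hence $\hat C\cong B$.

Write $C^\perp=C\oplus D$. Then $D$ is finite and nondegenerate, $A=D\oplus D^\perp$, and $D^\perp/C\cong\hat C$. Lift a basis of $\hat C$ to $b_1,b_2,\ldots\in D^\perp$, and let $c_i\in C$ be the dual elements. By adding to each $b_i$ in turn a suitable combination of $c_1,\dots,c_i$, we make $q$ trivial on the span of the $b_i$. So the preimage of $D^\perp$ in $G$ is $\mathsf E_+$.

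The preimage of $D$ is a central product of dihedral groups of order $8$ and at most one $Q_8$. The dihedral factors are absorbed by $\mathsf E_+$. Hence $G\cong\mathsf E_\pm$.

For all sufficiently large compact open subgroups $C'\subset A$, the integral $\int_{C'}q$ is positive for $\mathsf E_+$. It is negative for $\mathsf E_-$, because $Q_8$ contributes the factor $1-3$. So the two groups are not isomorphic.

Finally, apply (F2) to $B$. It shows that every representation of $\mathsf E_+$ with $-1\mapsto-1$ is a multiple of the irreducible representation $\ell^2(B)$. For $\mathsf E_-$ the same holds with $\ell^2(B)\otimes\mathbb C^2$. ∎

## 5. The last pentagon

Fix any frame of type (II) or (III), with $\psi=1$. We no longer assume that it comes from a category. In type (III) put $k=\mathbb F_3$. In both types, $N$ is central and $\hat N=k^\times$. The space $K$ is the sum of the weight spaces (5), and each of them is irreducible under $R(G)$.

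**Lemma 11.** *An admissible $\Phi$ exists. In type (II), the frame is that of the quasi-rigid near-group category $\mathrm{Rep}(\hat k\rtimes k^\times)$.*

*Proof.* **Type (II).** A representation of $\hat k\rtimes k^\times$ is a $k$-graded Hilbert space with a compatible action of $k^\times$. Its degree-zero part is an object of $\mathrm{Rep}(k^\times)=\mathrm{Hilb}\,G$. The rest is $H\tau$, where $H$ is the degree-one part and $\tau=\ell^2(k^\times)$ has basis $\varepsilon_x$. This is a near-group category. It is quasi-rigid because $\varepsilon_1\otimes\varepsilon_{-1}\otimes\varepsilon_1$ is fixed by $e_1$ and $e_2$.

The space $K$ has basis $\varepsilon_x\otimes\varepsilon_y$ with $x+y=1$. Identify $g\otimes\tau\to\tau$ by $\varepsilon_x\mapsto g(x)^{-1}\varepsilon_x$, and $\tau\to\tau\otimes g$ by $\varepsilon_x\mapsto g(-x)\varepsilon_x$. Then $M(g)e=e$, and $(L,M)$ has weights $(1/x,-x/y)$. These are the weights (5) with $z=1/x$.

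**Type (III).** Write $L^2(G)=L^2(A)\oplus L^2_-$. The Fourier transform with kernel $\bar\chi$ intertwines the corners on the two copies of $L^2(A)$.

By uniqueness of $\pi$ and the commutation theorem, $(L^2_-,\lambda,\rho)$ is isomorphic to $(K\otimes K,\pi\otimes1,1\otimes\pi)$. On $L^2_-$ we also have $\lambda(g)\rho(g)=\mu(g)=\bar\mu(g)$. Table 2 therefore gives unitaries intertwining the corners from $L^2_-\subset E$ to $(K\otimes K)'$, and from $K\otimes K$ to $L^2_-\subset E'$. These three maps define $F$. By Lemma 3 we may take $\Theta(x)=\pi(x)^{-1}$. ∎

Fix an admissible $\Phi$. Every associator between bracketings of $\tau^{\otimes n}$ intertwines the corners, since this uses only pentagons with an argument in $\mathcal C_0$.

Let $\Gamma=k\rtimes k^\times$. A *path of length $n$* is a tuple $x=(x_0,\dots,x_n)\in k^{n+1}$ with $x_i\ne x_{i+1}$, taken modulo $\Gamma$. Put
$$\angle(u,v,w)=\frac{u-v}{w-v},\qquad\text{so that}\qquad\angle(u,v,w)\,\angle(w,v,w')=\angle(u,v,w'). \tag{7}$$
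The angles $\angle(x_{i-1},x_i,x_{i+1})$ identify paths of length $n$ with $(k^\times)^{n-1}$.

Let the *block* $\tau[x]\subset\tau^{\otimes n}$ be the subobject on which $V_i|_N$ has weight $\angle(x_{i-1},x_i,x_{i+1})$ for $0<i<n$. By Table 1, each $V_i(N)$ commutes with all corners. So $\tau^{\otimes n}$ is the sum of its blocks, and corners and associators preserve them.

**Lemma 12.**

1. *If $x_0\ne x_n$, then $\tau[x]\in\mathcal C_1$. The corners $V_0$ and $V_n$ have weights $\angle(x_n,x_0,x_1)$ and $\angle(x_{n-1},x_n,x_0)$ on it.*
2. *If $x_0=x_n$, then $\tau[x]\in\mathcal C_0$, and $V_0V_n$ has weight $\angle(x_{n-1},x_0,x_1)$ on it.*
3. *The block $\tau[x]$ is nonzero. Every endomorphism of it commuting with all corners is a scalar.*

*Proof.* It suffices to treat the left bracketing. The case $n=1$ is trivial. The case $n=2$ follows from (5), the irreducibility of $R$ on each weight space of $K$, and the equality $L^\infty(G)\cap\rho(G)'=\mathbb C$.

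For the inductive step, put $X=\tau[x_0,\dots,x_n]$ and $z=\angle(x_{n-1},x_n,x_{n+1})$.

Suppose $x_0\ne x_n$. By Table 1 and (7), the new block is $|X|\otimes\tau[x_0,x_n,x_{n+1}]$, and it has the stated weights. An endomorphism commuting with $V_{n+1}=1\otimes R$ has the form $t\otimes1$. If it also commutes with the other corners, then $t$ is a scalar by induction.

Suppose $x_0=x_n$. The new block is $|X|_z\tau$, where $|X|_z$ is the $z$-weight space of $V_n|_N$. Its last corner is $\bar\mu$, and the weights follow from (7).

For $w\in\hat N$, choose a Borel function $u_w:G\to\mathbb T$ with $u_w(yh)=w(h)u_w(y)$ for $h\in N$. It maps $|X|_z$ unitarily onto $|X|_{zw}$. So all weight spaces are nonzero.

Let $t\in B(|X|_z)$ commute with all corners. It commutes with $\bar\mu$, hence with bounded Borel functions on $A$. So $\tilde t=\bigoplus_wu_wtu_w^*$ is independent of the choice of the $u_w$. It therefore commutes with all such functions. Countably many of them separate the points of $G$, so $\tilde t\in\mathrm{End}(X)$. Each corner of $X$ conjugates $u_w$ to another valid choice of $u_w$. Thus $\tilde t$ commutes with these corners, and it is a scalar by induction. ∎

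Let $C^n$ be the group of $\mathbb T$-valued functions on paths of length $n$. Extend them by $1$ to tuples with two equal neighbours, and let $\delta$ be the simplicial coboundary. By Lemma 12, $C^n$ is the group of unitary automorphisms of $\tau^{\otimes n}$ commuting with all corners.

We need a substitution rule. Extend $\omega\in C^m$ to a natural automorphism of $X_1\otimes\dots\otimes X_m$ that is the identity when some $X_j\in\mathcal C_0$. Substitute $X_j=\tau^{\otimes(i_j-i_{j-1})}$, where $0=i_0<\dots<i_m=n$. Then
$$\omega\text{ acts on }\tau[x]\text{ by the scalar }\omega(x_{i_0},\dots,x_{i_m}). \tag{8}$$
Indeed, if $x_{i_{j-1}}=x_{i_j}$, the relevant block of $X_j$ lies in $\mathcal C_0$, and both sides are $1$. Otherwise these blocks are $Z_j\tau$. By Lemma 12(1) and (7), we then have $\tau[x]=Z_1\otimes\dots\otimes Z_m\otimes\tau[x_{i_0},\dots,x_{i_m}]$.

**Lemma 13.** *We have $H^4(C^\bullet)=0$. If $k$ is infinite, then $H^3(C^\bullet)=0$. If $k=\mathbb F_3$, evaluation at $(0,1,2,0)$ identifies $H^3(C^\bullet)$ with the cube roots of unity.*

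*Proof.* Let $D_n$ be the free abelian group on $k^{n+1}$ modulo tuples with equal neighbours. This is the normalized chain complex of a contractible simplicial set. For $n\ge1$, $D_n$ is a free $\Gamma$-module. So $D_{\ge1}$ is a free resolution of $J=\ker(\mathbb Z[k]\to\mathbb Z)$.

Let $h_n$ be the homology of the coinvariants $(D_\bullet)_\Gamma$. Then $H^n(C^\bullet)=\mathrm{Hom}(h_n,\mathbb T)$. The inclusion $k^\times\to\Gamma$ is split. So the long exact sequence and Shapiro's lemma give, for $n\ge2$,
$$h_n=H_{n-1}(\Gamma,J)=\mathrm{coker}\big(H_n(k^\times,\mathbb Z)\to H_n(\Gamma,\mathbb Z)\big).$$
For infinite $k$ this vanishes by (F5).

For $k=\mathbb F_3$ we have $\Gamma=S_3$, with $H_3(S_3)=\mathbb Z/6$ and $H_4(S_3)=0$. So $h_3=\mathbb Z/3$ and $h_4=0$. The 3-cycles are generated by $(0101)$, $(0120)$ and $(0102)+(0121)$. Moreover
$$\partial(01012)=(0101),\qquad\partial(01020)=(0120)+(0102)+(0121).$$
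Hence $(0120)$ generates $h_3$. ∎

**Proposition 14.** *Some admissible $\Phi$ satisfies $\langle\tau,\tau,\tau,\tau\rangle$. Modulo gauge transformations by $C^2$, such $\Phi$ form a torsor over $H^3(C^\bullet)$.*

*Proof.* For an admissible $\Phi$, the composite around the pentagon is a natural automorphism of a fourfold product. It is the identity when an argument lies in $\mathcal C_0$. On $\tau^{\otimes4}$ it commutes with the corners. So it is an element $\Omega(\Phi)\in C^4$.

Restrict the associahedron of bracketings of $\tau^{\otimes5}$ to a block $\tau[x]$. Its three square faces commute by naturality. By (8), the composites around its six pentagonal faces are the scalars $\Omega(\Phi)(x_0,\dots,\widehat{x_i},\dots,x_5)$. These faces tile a sphere, with the usual alternating orientations. Hence $\delta\Omega(\Phi)=1$.

The other admissible unitaries are exactly the $\Phi\omega$ with $\omega\in C^3$. Apply (8) to the five edges of the pentagon. With a suitable orientation, this gives
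$$\Omega(\Phi\omega)=\Omega(\Phi)\,\delta\omega .$$
Since $H^4(C^\bullet)=0$, a solution exists. The solutions form a torsor over the 3-cocycles.

Finally, $t\in C^2$ is an automorphism of $P$ commuting with $L,M,R$. The corresponding gauge transformation preserves the frame. By (8), it multiplies $\Phi$ by $\delta t$. ∎

Each solution defines a W\*-tensor category, with identity unitors. It is quasi-rigid, because $\Phi$ preserves the block $\tau[0,1,0,1]$, which is $L^2(A)\tau$ in both $E\tau$ and $E'\tau$.

## 6. Proofs of the theorems

**Proof of Theorem A.** By Propositions 2, 7 and 10, either $G$ is abelian and $K=0$, or the frame is of type (II) or (III). In the first case [MS] applies. By Lemmas 11 and 13 and Proposition 14, a frame of type (II) carries exactly one category, namely $\mathrm{Rep}(\hat k\rtimes k^\times)$. A frame of type (III) carries three solutions modulo $C^2$. It remains to distinguish these categories.

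A tensor equivalence preserves $\tau$, the only noninvertible simple object. It therefore preserves $e$, the space $K=\mathrm{Hom}(\tau,P)$, and the von Neumann algebra $\mathrm{End}(Q)=L^\infty(G)$. It also induces an isomorphism $\phi:G\to G'$ of the groups of invertible objects.

Any unitary $g\otimes\tau\cong\tau$ defines actions of $g$ on $\mathrm{End}(Q)$ and on $K$. They do not depend on the unitary, which is unique up to a scalar. These actions are translation and $L(g)$. The topology of $G$ is that of pointwise weak\* convergence of translations on $L^\infty(G)$. So $\phi$ is a homeomorphism.

This separates the three types and separates $\mathsf E_+$ from $\mathsf E_-$. Together with [MS], it settles type (I).

In type (II), the endomorphism $M(g)$ of $P$ is determined up to a scalar by any unitaries $g\otimes\tau\cong\tau\cong\tau\otimes g$. The scalar is fixed by $M(g)e=e$. So the weights $(z,1/(1-z))$ of $(L,M)$ are preserved. The dual of $\phi$ is then multiplicative and commutes with $z\mapsto1-z$. Hence it extends to a field isomorphism.

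In type (III), the element $\Theta\in B(K)\,\bar\otimes\,\mathrm{End}(Q)$ is preserved. Indeed, its matrix coefficients are
$$e(1\otimes v'^*)\,\Phi\,(v\otimes1)e,\qquad v,v'\in\mathrm{Hom}(\tau,P).$$
By Lemma 3 and Schur's lemma, $\Theta(x)=\theta\,\pi(x)^{-1}$ with $\theta$ a scalar. Since $G$ has exponent four, $\Theta^4=\theta^4$ is an invariant. Now $\Theta$ is the block of $\Phi$ at $(0,1,2,0)$. By Lemma 13, the three values of $\theta$ differ by the three cube roots of unity. Their fourth powers are therefore distinct. ∎

**Proof of Theorem B.** A unitary of the Hilbert module $C_0(G^j,H)$ is the same as a strongly continuous field of unitaries on $H$. Identities between such unitaries, and compatibility with left actions, can be checked pointwise. In the normal form of Proposition 2, all associators with a group variable are strongly continuous fields. So every category in Theorem A comes from a continuous tensor category.

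Conversely, start from a quasi-rigid continuous near-group category. Then $a_{g,h,\tau}$ is continuous and $a_{\tau,g,\tau}$ is strongly continuous. So the gauge transformations in Steps 1 and 3 of Proposition 2 are given by continuous functions.

In types (II) and (III), every other identification we made was an isomorphism of topological groups or a unitary isomorphism of the object $P$. This includes the gauge transformations by $C^2$. All of these are continuous tensor equivalences. In type (I), the same conclusion is the continuous part of [MS].

Thus the category is continuously equivalent to a fixed representative of its class in Theorem A. Distinct representatives are inequivalent even as W\*-tensor categories. ∎

**Proof of Theorem C.** Types (II) and (III) have $\dim K=\infty$ and compact centre. By Theorem A it therefore suffices to prove quasi-rigidity. Suppose that $\gamma=0$. Then $\Phi$ embeds $|Q|$ isometrically into $(K\otimes K)'$.

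(a) Step 1 of Proposition 2 used only the definition of a near-group category. It shows that $|Q|=L^2(G)\otimes H$ is infinite-dimensional. This contradicts $\dim K<\infty$.

(b) Proposition 2 and Table 2 apply. For $z$ in the centre $Z$ of $G$, we have $V_0(z)V_2(z)=\psi(z)$ on $E$. So $FE$ consists of eigenvectors of $(M\otimes L)|_Z$. By (HS), $FE\subset K\otimes K_0$, where $K_0$ is the closed span of the eigenvectors of $L|_Z$.

Since $F$ intertwines $\lambda$ with $1\otimes L$, the representation $\lambda|_Z$ has an eigenvector. This is impossible, because $Z$ is closed and noncompact and the coefficients of $\lambda$ vanish at infinity. ∎

## References

* [BK] M. Bischoff, P. Karmakar, *Continuous categories of endomorphisms associated with G-kernels*, arXiv:2605.17514.
* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
* [EGO] P. Etingof, S. Gelaki, V. Ostrik, *Classification of fusion categories of dimension pq*, Int. Math. Res. Not. (2004).
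* [ENO] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).
* [Fo] G. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.
* [GSY] T. Gannon, A. Schopieray, H. Yadav, *On Haagerup–Izumi fusion categories*, arXiv:2609.25185.
* [Iz] M. Izumi, *A Cuntz algebra approach to the classification of near-group categories*, arXiv:1512.04288.
* [J+] Q. Jia, R. Luo, J. Tian, Y.-N. Wang, Y. Zhang, *Categorical symmetries via operator algebras*, arXiv:2604.25821.
* [KKP] G. Károlyi, S. J. Kovács, P. P. Pálfy, *Doubly transitive permutation groups with abelian stabilizers*, Aequationes Math. 39 (1990).
* [LR] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997).
* [MS] A. Marín-Salvador, *Continuous Tambara–Yamagami tensor categories*, arXiv:2503.14596.
* [MS2] A. Marín-Salvador, *The crossed braided tensor category of twisted and untwisted representations of the Heisenberg conformal net*, arXiv:2608.02574.
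* [NS] Yu. Nesterenko, A. Suslin, *Homology of the full linear group over a local ring, and Milnor's K-theory*, Math. USSR-Izv. 34 (1990), 121–145.
* [RW] D. Radchenko, C. Wheeler, *Real quadratic fields and finite quantum dilogarithms I*, arXiv:2609.21892.
* [Si] J. Siehler, *Near-group categories*, Algebr. Geom. Topol. 3 (2003).
* [TY] D. Tambara, S. Yamagami, *Tensor categories with fusion rules of self-duality for finite abelian groups*, J. Algebra 209 (1998).
* [Zi] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
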